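\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\bS}{\mathbf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\lwc}{\to_{\mathrm{loc}}}

\title{Hubbard models on locally convergent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fermionic Hubbard model on sparse graphs converging locally to a possibly nonamenable limit, such as periodic clusters of a hyperbolic lattice, and ask whether the free energy per site converges. For attractive interactions we prove that it does, at every interaction strength, chemical potential and temperature, including zero temperature. The same holds for repulsive interactions at half filling on bipartite graphs. The limit is an integral of the pair amplitude of the infinite graph. Neighborhoods of radius $r$ determine it up to an error $O(1/r)$, uniformly in the temperature and the interaction.

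We also show that these are the only parameters for which such a theorem holds for all hopping amplitudes. For repulsive interactions it fails on general graphs at every chemical potential, and on bipartite graphs at every chemical potential other than the particle--hole symmetric one. On certain regular hyperbolic tilings, the ground-state energy per site of the half-filled model depends on the sequence of periodic boundary conditions.
\end{abstract}

\section{Introduction}

By a \emph{network} we mean a simple, locally finite graph $G=(V,E)$ with a real hopping amplitude $t_e$ on each edge, and a real interaction $U_x$ and chemical potential $\mu_x$ at each vertex. For finite $G$ let $c_{x\sigma}$ ($x\in V$, $\sigma\in\{\up,\dn\}$) be fermionic annihilation operators, and $n_{x\sigma}\equiv c^*_{x\sigma}c_{x\sigma}$. The \emph{Hubbard Hamiltonian} is $H_G\equiv T_G+H^0_G$, where
\begin{equation}\label{eH}
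\begin{aligned}
T_G&\equiv\sum_{(xy)\in E}t_{xy}\sum_\sigma(c^*_{x\sigma}c_{y\sigma}+c^*_{y\sigma}c_{x\sigma}),\\
H^0_G&\equiv\sum_{x\in V}\Big\{U_x(n_{x\up}-\tfrac12)(n_{x\dn}-\tfrac12)-\mu_x(n_{x\up}+n_{x\dn}-1)\Big\}.
\end{aligned}
\end{equation}
The network is \emph{attractive} if all $U_x\le0$. On bipartite graphs, $\mu_x\equiv0$ is the particle--hole symmetric point, called \emph{half filling}.

Our subject is the \emph{free energy per site}
\begin{equation}\label{ef}
f_G(\beta)\equiv-\frac1{\beta|V|}\log\tr e^{-\beta H_G},\qquad
f_G(\infty)\equiv\frac1{|V|}\min\operatorname{spec}H_G,
\end{equation}
along a growing sequence $G_n$. The Fock space has dimension $4^{|V|}$, so
\begin{equation}\label{ezeroT}
0\le f_G(\infty)-f_G(\beta)\le\beta^{-1}\log4 .
\end{equation}
For boxes or tori in $\mathbb Z^d$, convergence of \eqref{ef} is classical \cite{BR}: one cuts the graph into large blocks at a negligible cost in energy. On a regular tree or a hyperbolic lattice, any such cutting removes a positive fraction of the edges. The bulk must then be approximated by graphs without boundary, and it is no longer clear that different approximations give the same answer.

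This question arises concretely for hyperbolic lattices, where periodic boundary conditions correspond to finite-index subgroups of a Fuchsian group \cite{MR}, and there are many inequivalent choices. For noninteracting particles it is settled by L\"uck's approximation theorem \cite{Luck}, which Lux and Prodan \cite{LP} applied in this setting; see also the discussion in \cite{SM}. The Hubbard model on hyperbolic lattices has been studied by mean-field and Monte Carlo methods, and its boundary and bulk can behave differently \cite{GRIA}. Cluster expansions apply at high temperature. Outside perturbative regimes, we know of no earlier proof that its periodic approximations converge.

More is known for classical systems. Dembo and Montanari \cite{DM} and Dembo, Montanari and Sun \cite{DMS} proved convergence for ferromagnetic Ising models on locally tree-like graphs. They integrate a local observable in a parameter of the model, and control the effect of boundary conditions by correlation inequalities. A second method deduces convergence from the location of the zeros of the partition function \cite{ACFK,Regts}; for quantum systems, zero-free regions were related to decay of correlations in \cite{HMS}. Recently Rayudu, Misawa, Zhao and Takahashi \cite{RMZT} proved a Lee--Yang theorem for a class of interacting fermions. It includes the attractive Hubbard model in a complex pairing field; see \cite{RTPZ} for related algorithmic work.

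We determine exactly for which $(U,\mu)$ local convergence of the networks forces convergence of \eqref{ef}. For the positive part we use the integration technique of \cite{DM,DMS}, with the pairing field as the parameter. In place of correlation inequalities we prove a version of the theorem of \cite{RMZT} which allows complex hopping and gives the pair amplitude a nonnegative real part. Deforming hopping and field together turns the pair amplitude into an analytic function on the unit disk with local Taylor coefficients. The Schwarz lemma then bounds the boundary effect, with constants independent of the temperature, the interaction and the degrees. For the negative part we show that away from half filling, a bipartite repulsive network can reproduce the Heisenberg antiferromagnet on a graph which is far from bipartite.

\subsection{Local weak convergence and the local free energy}

Let $B_r(x)$ be the network induced on the vertices within distance $r$ of $x$, rooted at $x$, and put
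\[
\tau_x\equiv1+\sum_{y\sim x}|t_{xy}|.
\]
Rooted connected networks converge if, for each $r$, their balls of radius $r$ are eventually isomorphic as rooted graphs, by isomorphisms along which the marks converge. This defines a Polish topology \cite{AL,BS}.

\begin{dfn}
Let $G_n$ be finite networks and $o_n$ a uniformly chosen vertex of $G_n$. We write $G_n\lwc\nu$ if the component of $o_n$, rooted at $o_n$, converges in law to $(G,o)\sim\nu$, and the variables $\tau_{o_n}+|U_{o_n}|+|\mu_{o_n}|$ are uniformly integrable.
\end{dfn}

The integrability condition is automatic for bounded degrees and marks. Define the pair operators
\[
P_x\equiv c_{x\dn}c_{x\up},\qquad X_x\equiv P_x+P_x^*,
\]
so that $\|X_x\|=1$.

\begin{dfn}\label{dpsi}
For finite $G$ and $\eta>0$, the \emph{pair amplitude} $m_{G,x}(\eta)$ is the expectation of $X_x$ in the Gibbs state of $H_G-\eta\sum_y\tau_yX_y$ at inverse temperature $\beta$. At $\beta=\infty$ we take the limit $\beta\to\infty$. For infinite attractive $G$ we set
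\[
m_{G,x}(\eta)\equiv\lim_{r\to\infty}m_{B_r(x),x}(\eta).
\]
Let $m^0_x(\eta)$ be the expectation of $X_x$ for a single site with parameters $U_x,\mu_x$ and field $\eta\tau_x$. Let $f_x^0$ be the free energy of this site in zero field. The \emph{local free energy} of an attractive network is
\begin{equation}\label{epsi}
\psi_\beta(G,x)\equiv f^0_x+\tau_x\int_0^\infty\big[m_{G,x}(\eta)-m^0_x(\eta)\big]\,d\eta .
\end{equation}
\end{dfn}

The limit and the integral exist by Theorem~\ref{tlocal} below.

\subsection{Application to homogeneous models and hyperbolic lattices}

We begin with the results for constant $U_x\equiv U$ and $\mu_x\equiv\mu$.

\subsubsection{Homogeneous models}

Call $(U,\mu)$ \emph{local} on a class of graphs if $f_{G_n}(\beta)$ converges for every $\beta\in(0,\infty]$ and every sequence $G_n\lwc\nu$ of networks on graphs in the class, with these parameters and arbitrary hopping amplitudes. Interleaving two sequences shows that the limit then depends only on $\nu$ and $\beta$.

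\begin{thm}\label{tclass}
Let $U,\mu\in\R$.
\begin{enumerate}
\item[(a)] The pair $(U,\mu)$ is local on the class of all finite graphs if and only if $U\le0$.
\item[(b)] It is local on the class of finite bipartite graphs if and only if $U\le0$ or $\mu=0$.
\end{enumerate}
In each remaining case there is a sequence with bounded degrees and finitely many hopping values along which $f_{G_n}(\beta)$ fails to converge for all sufficiently large $\beta\le\infty$.
\end{thm}

The local cases are thus the two familiar regimes in which determinantal Monte Carlo has no sign problem \cite{Hirsch}.

\subsubsection{Hyperbolic lattices}

Let $\LL_{p,q}$ be the graph of the tiling of the hyperbolic plane by regular $p$-gons, with $q$ meeting at each vertex. A \emph{periodic cluster} is a finite quotient of $\LL_{p,q}$ by a torsion-free group of symmetries, with any loops and repeated edges discarded. We take $t_e\equiv1$.

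\begin{thm}\label{thyp}
\begin{enumerate}
\item[(a)] Let $G_n$ be periodic clusters converging locally to $\LL_{p,q}$. Suppose that $U\le0$, or that $\mu=0$ and the $G_n$ are bipartite. Then for every $\beta\in(0,\infty]$,
\[
f_{G_n}(\beta)\to\psi_\beta(\LL_{p,q},o),
\]
where the right side is evaluated with interaction $-|U|$. If every ball of radius $r\ge1$ in $G_n$ is isomorphic to that of $\LL_{p,q}$, the error is at most $3(q+1)/r$.
\item[(b)] Let $g\ge18$ be even and $\mu=0$. There are two sequences $G_n,G_n'$ of periodic clusters, both converging locally to $\LL_{4g,4g}$, such that for all $U\ge U_0(g)$ and $\beta_0(g,U)\le\beta\le\infty$,
\[
\liminf_{n\to\infty}\big[f_{G_n}(\beta)-f_{G'_n}(\beta)\big]>0 .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The graph $\LL_{4g,4g}$ is bipartite. Part (b) therefore shows that in the repulsive case, bipartiteness of the limit cannot replace bipartiteness of the clusters. Our bipartite counterexamples with $\mu\ne0$ use specially chosen graphs and amplitudes. They do not decide convergence of the doped repulsive model along bipartite clusters of a given tiling with constant hopping.
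\end{rmk}

\subsection{Results for general attractive networks}

The positive statements above come from the following bound on the effect of distant changes to the network. For $\eta>0$ put
\[
\rho(\eta)\equiv\sqrt{1+\eta^2}-\eta\in(0,1).
\]

\begin{thm}\label{tlocal}
Let $\beta\in(0,\infty]$. The quantities in Definition~\ref{dpsi} are well defined for every attractive rooted network $(G,x)$, and
\begin{equation}\label{eatomic}
|m_{G,x}(\eta)-m_x^0(\eta)|\le4\rho(\eta)^2,\qquad|\psi_\beta(G,x)-f^0_x|\le3\tau_x .
\end{equation}
If $(G',x')$ is another attractive rooted network, and the two balls of radius $r\ge1$ are isomorphic with equal marks, then
\begin{equation}\label{elocal}
|m_{G,x}(\eta)-m_{G',x'}(\eta)|\le4\rho(\eta)^{2r},\qquad
|\psi_\beta(G,x)-\psi_\beta(G',x')|\le\frac{3\tau_x}{r}.
\end{equation}
\end{thm}

\begin{thm}\label{tlimit}
Let $\beta\in(0,\infty]$.
\begin{enumerate}
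\item[(a)] Every finite attractive network satisfies $f_G(\beta)=|V|^{-1}\sum_x\psi_\beta(G,x)$.
\item[(b)] If $G_n\lwc\nu$ are attractive, then $f_{G_n}(\beta)\to\E_\nu[\psi_\beta(G,o)]$.
\end{enumerate}
\end{thm}

The limit network may have cycles, unbounded degrees and disordered marks.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sinterp} establishes the zero-free region and carries out the interpolation. It proves Theorems~\ref{tlocal} and~\ref{tlimit} and the positive parts of Theorems~\ref{tclass} and~\ref{thyp}.
\item Section~\ref{scells} compares networks of weakly coupled cells with the Heisenberg model.
\item Section~\ref{srep} applies this comparison to repulsive interactions, completing the proofs of Theorems~\ref{tclass} and~\ref{thyp}.
\end{itemize}

\section{Interpolation for general attractive networks}\label{sinterp}

\subsection{Preliminaries}

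In this subsection $G$ is finite and attractive, and $\beta<\infty$. For $z\in\C$ and $h\in\C^V$ let
\[
H(z,h)\equiv zT_G+H^0_G-\sum_xh_xX_x,\qquad Z(z,h)\equiv\tr e^{-\beta H(z,h)} .
\]
Where $Z\ne0$, define
\[
M_x(z,h)\equiv\frac{\partial_{h_x}Z}{\beta Z}=\frac{\tr(X_xe^{-\beta H(z,h)})}{Z}.
\]
Thus $m_{G,x}(\eta)=M_x(1,\eta\tau)$ and $m^0_x(\eta)=M_x(0,\eta\tau)$.

Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. We need a case of the Lieb--Sokal lemma \cite{LS}, whose proof is short.

\begin{lem}\label{lLS}
Let $p$ be stable and affine in each variable. If $\alpha,\gamma$ are distinct variables and $u\ge0$, then $p+u\,\partial_\alpha\partial_\gamma p$ is stable.
\end{lem}

\begin{proof}
Fix a point whose coordinates have positive real part, and add $s$ to both $\alpha$ and $\gamma$. This gives a polynomial $q_0+q_1s+q_2s^2$ with $q_0=p\ne0$ and $q_2=\partial_\alpha\partial_\gamma p$. All its roots have negative real part. If $q_0+uq_2=0$, then $u>0$, $q_2\ne0$, and the product of the two roots is $-u$. But two numbers in the open left half-plane cannot have a negative real product.
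\end{proof}

For real hopping and a uniform field, the nonvanishing in the next proposition is due to \cite{RMZT}. The use of an indefinite form to control fermion determinants is familiar from work on the sign problem \cite{WLITH,Wei}.

\begin{ppn}\label{pzero}
On the domain
\[
\mathcal D\equiv\{(z,h):\ \Re h_x>|\Im z|\,\tau_x\text{ for all }x\in V\}
\]
we have $Z\ne0$ and $\Re M_x\ge0$ for every $x$.
\end{ppn}

\begin{proof}
It suffices to work on the convex sets
\[
\mathcal D_s\equiv\{|\Im z|<s,\ \Re h_x>s\tau_x\text{ for all }x\},\qquad s>0,
\]
whose union is $\mathcal D$.

\emph{Step 1: separating the quadratic part.} The operators $c_{x\up}$ and $\tilde c_x\equiv c^*_{x\dn}$ satisfy the canonical anticommutation relations. For a matrix $B$ on $\C^V\oplus\C^V$, let $\widehat B$ be its second quantization with respect to these operators. We use the standard identity
\begin{equation}\label{edet}
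\tr\big(e^{\widehat B_1}\cdots e^{\widehat B_k}\big)=\det\big(I+e^{B_1}\cdots e^{B_k}\big).
\end{equation}
We have
\[
P_x^*=c^*_{x\up}\tilde c_x,\qquad P_x^*P_x=n_{x\up}n_{x\dn},\qquad n_{x\up}+n_{x\dn}-1=c^*_{x\up}c_{x\up}-\tilde c_x^*\tilde c_x .
\]
Let $t$ be the real symmetric hopping matrix, regard $\tau$ as a diagonal matrix, and put $K\equiv zt-\operatorname{diag}(\mu_x+U_x/2)$. Then
\begin{equation}\label{esplit}
-H(z,h)=\widehat B+\sum_x\Big\{(h_x-s\tau_x)X_x+|U_x|P_x^*P_x+\frac{U_x}4\Big\},
\qquad B\equiv\begin{pmatrix}-K&s\tau\\ s\tau&K\end{pmatrix}.
\end{equation}

\emph{Step 2: a stable determinant.} Let $\ep\equiv\beta/N$ and
\[
p_N(\alpha,\gamma)\equiv\tr\prod_{k=1}^N\Big[e^{\ep\widehat B}\prod_x(1+\alpha_{xk}P_x^*)(1+\gamma_{xk}P_x)\Big].
\]
We claim that $p_N$ is stable when $|\Im z|<s$. Since $P_x^2=0$, \eqref{edet} gives $p_N=\det(I+A)$, where $A$ is the ordered product of the matrices
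\[
e^{\ep B}\begin{pmatrix}I&\alpha_k\\0&I\end{pmatrix}\begin{pmatrix}I&0\\ \gamma_k&I\end{pmatrix},
\qquad \alpha_k\equiv\operatorname{diag}(\alpha_{xk}),\quad\gamma_k\equiv\operatorname{diag}(\gamma_{xk}).
\]
Consider the form $Q(u,v)\equiv\Re\langle u,v\rangle$ on $\C^V\oplus\C^V$. Its derivative along the flow generated by $B$ is
\[
\Re\langle u,(K-K^*)v\rangle+s\sum_x\tau_x(|u_x|^2+|v_x|^2).
\]
This is nonnegative, because $K-K^*=2i(\Im z)t$ and
\[
2|\langle u,tv\rangle|\le\sum_{x,y}|t_{xy}|(|u_x|^2+|v_y|^2).
\]
The lower triangular factor increases $Q$ by $\sum_x\Re\gamma_{xk}|u_x|^2$, and the upper triangular factor increases it by $\sum_x\Re\alpha_{xk}|v_x|^2$. If these real parts are positive, the two factors in succession strictly increase $Q$ on every nonzero vector. Hence $Q(Aw)>Q(w)$ for $w\ne0$. Since $Q(-w)=Q(w)$, the matrix $A$ does not have eigenvalue $-1$. This proves the claim.

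\emph{Step 3: adding the interaction.} Apply $1+\ep|U_x|\partial_{\alpha_{xk}}\partial_{\gamma_{xk}}$ to $p_N$ for every $(x,k)$. The result is stable by Lemma~\ref{lLS}. Substitute $\alpha_{xk}=\gamma_{xk}=\ep(h_x-s\tau_x)$, and call the resulting function $Z_N(z,h)$. It has no zeros in $\mathcal D_s$. The factor belonging to $(x,k)$ in the trace has become
\[
1+\ep\big\{(h_x-s\tau_x)X_x+|U_x|P^*_xP_x\big\}+O(\ep^2).
\]
By \eqref{esplit} and the Lie product formula, $Z_N\to e^{-\beta\sum_xU_x/4}Z$ locally uniformly. As $Z>0$ at real points, Hurwitz's theorem shows that $Z\ne0$ on $\mathcal D_s$.

Finally, fix all variables except $h_x$. Then $Z_N$ is a polynomial whose roots $w_j$ satisfy $\Re w_j\le s\tau_x$. Therefore
\[
\Re\frac{\partial_{h_x}Z_N}{Z_N}=\sum_j\Re\frac1{h_x-w_j}\ge0
\]
on $\mathcal D_s$. Letting $N\to\infty$ gives $\Re M_x\ge0$.
\end{proof}

\begin{lem}\label{ltaylor}
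Suppose $\Re h_y>0$ for all $y$, and expand $M_x(z,h)=\sum_kM_{x,k}(h)z^k$ near $z=0$. Then $M_{x,1}=0$, and $M_{x,k}(h)$ is determined by the network $B_{\lfloor k/2\rfloor}(x)$ and the values of $h$ on it.
\end{lem}

\begin{proof}
Replace the amplitudes $zt_e$ by independent complex variables $w_e$, keeping $h$ fixed, and expand $\log[Z(w)/Z(0)]$ near $w=0$. Identify each monomial with a multigraph.

If $w$ vanishes outside an edge set $S$, then $Z(w)/Z(0)$ factors over the components of $S$, because the Hamiltonian is a sum of even operators on disjoint sets of sites. Thus only connected multigraphs occur in the logarithm, and the coefficient of each depends only on the parameters at its vertices. The unitary transformation $c_{y\sigma}\mapsto-c_{y\sigma}$ at a single site $y$ changes the signs of the incident variables and nothing else. Hence all degrees in these multigraphs are even.

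Differentiation in $h_x$ removes the multigraphs not containing $x$. Each remaining multigraph with $k$ edges is traversed by a closed walk of length $k$ from $x$. It lies in $B_{\lfloor k/2\rfloor}(x)$, and there is none with $k=1$. The constant term $M_{x,0}$ is the single-site expectation.
\end{proof}

\subsection{Interpolation in the pairing field}

\begin{proof}[Proof of Theorem~\ref{tlocal}]
First let $G,G'$ be finite and $\beta<\infty$. Fix $\eta>0$ and write $\rho\equiv\rho(\eta)$, so that $\eta=(1-\rho^2)/(2\rho)$. Put $\lambda\equiv(1+\rho^2)/(2\rho)$. For $|\zeta|<1$ define
\[
z(\zeta)\equiv\lambda\frac{2\zeta}{1+\zeta^2},\qquad h_y(\zeta)\equiv\lambda\tau_y\frac{1-\zeta^2}{1+\zeta^2}.
\]
Then $z(0)=0$, $z(\rho)=1$ and $h(\rho)=\eta\tau$. Moreover
\[
\Re h_y(\zeta)-\tau_y|\Im z(\zeta)|
=\lambda\tau_y\frac{(1-|\zeta|^2)(1+|\zeta|^2-2|\Im\zeta|)}{|1+\zeta^2|^2}>0 .
\]
By Proposition~\ref{pzero}, $\varphi_1(\zeta)\equiv M_x(z(\zeta),h(\zeta))$ is analytic on the unit disk and has nonnegative real part. Define $\varphi_2$ in the same way for $(G',x')$.

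The balls of radius $r$ agree, so the weights $\tau_y$, and hence the fields, agree on the balls of radius $r-1$. Lemma~\ref{ltaylor} shows that the coefficients of $z^k$ agree for $k\le2r-1$. Thus $\varphi_1-\varphi_2=O(\zeta^{2r})$ at the origin. The function
\[
\frac{1-\varphi_2}{1+\varphi_2}-\frac{1-\varphi_1}{1+\varphi_1}=\frac{2(\varphi_1-\varphi_2)}{(1+\varphi_1)(1+\varphi_2)}
\]
is analytic on the disk, has modulus at most $2$, and vanishes to order at least $2r$ at the origin. By the Schwarz lemma its modulus at $\rho$ is at most $2\rho^{2r}$. At that point the $\varphi_i$ are Gibbs expectations of operators of norm one, so $|1+\varphi_i(\rho)|\le2$. This gives the first bound in \eqref{elocal}.

For the first bound in \eqref{eatomic}, take instead $\varphi_2(\zeta)\equiv M_x(0,h(\zeta))$. Since $M_{x,1}=0$, we have $\varphi_1-\varphi_2=O(\zeta^2)$, and the same argument applies.

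Both bounds are independent of $\beta$, so they hold at $\beta=\infty$. Applied to two balls in an infinite network, the first bound in \eqref{elocal} shows that $m_{B_r(x),x}(\eta)$ is a Cauchy sequence. Both bounds therefore extend to infinite networks. Finally, for $r\ge1$,
\[
4\int_0^\infty\rho(\eta)^{2r}\,d\eta=2\int_0^1\rho^{2r}(1+\rho^{-2})\,d\rho=\frac{8r}{4r^2-1}\le\frac3r .
\]
This proves absolute convergence of \eqref{epsi} and the two bounds on $\psi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tlimit}]
Assume first that $\beta<\infty$.

(a) Let $F_z(\eta)\equiv-\beta^{-1}\log Z(z,\eta\tau)$ for $z\in\{0,1\}$. Then
\[
\frac{d}{d\eta}(F_1-F_0)=-\sum_x\tau_x\big[m_{G,x}(\eta)-m^0_x(\eta)\big].
\]
The operator $-\sum_x\tau_xX_x$ has a unique normalized ground state $\Omega$, characterized by $X_x\Omega=\Omega$ for all $x$. Every site has even particle number in $\Omega$, so $\langle\Omega,T_G\Omega\rangle=0$. First-order perturbation theory on the fixed finite network gives
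\[
F_z(\eta)=-\eta\sum_x\tau_x+\langle\Omega,H^0_G\Omega\rangle+o(1)\qquad(\eta\to\infty)
\]
for both values of $z$. Hence $F_1-F_0\to0$. Integrate its derivative over $(0,\infty)$ and use $F_0(0)=\sum_xf^0_x$ to obtain (a).

(b) On a fixed finite rooted graph, $\psi_\beta$ is continuous in the marks, by \eqref{eatomic} and dominated convergence. By \eqref{elocal},
\[
|\psi_\beta(G,o)-\psi_\beta(B_r(o),o)|\le3\tau_o/r .
\]
Since $\tau_o$ is continuous, $\psi_\beta$ is continuous on attractive rooted networks. Also
\begin{equation}\label{edom}
|\psi_\beta(G,o)|\le\beta^{-1}\log4+|U_o|/4+|\mu_o|+3\tau_o .
\end{equation}
Weak convergence and uniform integrability now give
\[
f_{G_n}(\beta)=\E[\psi_\beta(G_n,o_n)]\to\E_\nu[\psi_\beta(G,o)].
\]

It remains to treat $\beta=\infty$. On finite networks, $\psi_\beta\to\psi_\infty$ by \eqref{eatomic} and dominated convergence, which proves (a). The same convergence holds on infinite networks, because \eqref{elocal} is uniform in $\beta$. By \eqref{edom}, $\E_\nu[\psi_\beta]\to\E_\nu[\psi_\infty]$. Part (b) follows from \eqref{ezeroT}.
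\end{proof}

\subsection{Consequences for bipartite graphs}\label{ssbip}

Suppose $G$ is bipartite, and let $\epsilon_x=\pm1$ according to the side of $x$. The particle--hole transformation $c_{x\dn}\mapsto\epsilon_xc^*_{x\dn}$ of Shiba \cite{Shiba} is unitarily implemented. It preserves $T_G$ and reverses the sign of $n_{x\dn}-\frac12$. Thus, when $\mu=0$, the free energies at $U$ and $-U$ coincide. Applying the transformation to both spins shows that the free energies at $(U,\mu)$ and $(U,-\mu)$ coincide.

The first identity and Theorem~\ref{tlimit}(b) prove the ``if'' parts of Theorem~\ref{tclass} and the convergence in Theorem~\ref{thyp}(a). The error bound in the latter follows from Theorem~\ref{tlimit}(a) and \eqref{elocal}, with $\tau_x=q+1$.

\section{Weakly coupled cells and the Heisenberg model}\label{scells}

\begin{dfn}
A \emph{cell} $\mathcal C$ is a finite network whose ground space is a single spin-$\frac12$ doublet with definite particle number, together with two \emph{ports}
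\[
a_\sigma=\sum_ia(i)c_{i\sigma},\qquad b_\sigma=\sum_ib(i)c_{i\sigma},
\]
where the coefficients are real. Its ground-state energy is denoted by $e_0$.
\end{dfn}

Let $\Lambda$ be a finite simple graph with oriented edges. Place a copy of $\mathcal C$ at each vertex, and for each edge $e=(x,y)$ add the hopping term $\ep T_e$, where
\[
T_e\equiv\sum_\sigma(a^*_{x\sigma}b_{y\sigma}+b^*_{y\sigma}a_{x\sigma}).
\]
Call the resulting network $\Lambda[\mathcal C,\ep]$. Let $H_x\ge0$ be the Hamiltonian of the copy at $x$ minus $e_0$, let $p_x$ be the projection onto its kernel, and let $\bS_x$ be its total spin. Put $p_e\equiv p_xp_y$.

The operator $T_e$ changes the particle number of both cells, so $p_eT_ep_e=0$. We may therefore define
\[
A_e\equiv(H_x+H_y)^{-1}T_ep_e,\qquad W_e\equiv-p_eT_eA_e ,
\]
with the inverse taken on the range of $1-p_e$. Invariance under spin rotations gives
\begin{equation}\label{eJ}
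W_e=(J\,\bS_x\cdot\bS_y+\kappa)\,p_e
\end{equation}
for constants $J,\kappa$ depending only on $\mathcal C$. We call $J$ the \emph{exchange constant} of the cell.

The next statement is second-order perturbation theory with an error proportional to the volume. The proof uses the local Schrieffer--Wolff method; see \cite{BDL}.

\begin{ppn}\label{pSW}
Suppose $\Lambda$ has $n$ vertices and degrees at most $d$. Let $w(\Lambda)$ be the smallest eigenvalue of $\sum_{(xy)}(J\,\bS_x\cdot\bS_y+\kappa)$ on $n$ spins $\frac12$, the sum being over the edges of $\Lambda$. There are $C,\ep_0>0$, depending only on $\mathcal C$ and $d$, such that for $0<\ep<\ep_0$,
\[
\big|\min\operatorname{spec}H_{\Lambda[\mathcal C,\ep]}-ne_0-\ep^2w(\Lambda)\big|\le C\ep^3n .
\]
\end{ppn}

\begin{proof}
All local operators below are even, so they commute when supported on disjoint sets of cells. Let
\[
H_0\equiv\sum_xH_x,\qquad T\equiv\sum_eT_e,\qquad Y\equiv\sum_e(A_e-A_e^*).
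\]
Then $[Y,H_0]=-\sum_e(T_ep_e+p_eT_e)$, and so
\[
T'\equiv T+[Y,H_0]=\sum_e(1-p_e)T_e(1-p_e).
\]
Nested commutators of bounded depth have norm $O(n)$, because the degrees are bounded. Since $e^{\ep Y}$ is unitary, Taylor's formula gives
\begin{equation}\label{eSW}
e^{\ep Y}(H_0+\ep T)e^{-\ep Y}=H_0+\ep T'+\ep^2R+O(\ep^3n),\qquad R\equiv\tfrac12[Y,T+T'],
\end{equation}
in operator norm.

Let $\Pi\equiv\prod_xp_x$. We have $H_0\Pi=T'\Pi=A_e^*\Pi=0$. Also $\Pi T_fA_e\Pi=0$ for $e\ne f$, since some cell changes its particle number. It follows that $\Pi R\Pi=\sum_eW_e\Pi$. Testing \eqref{eSW} on the range of $\Pi$ proves the upper bound.

For the lower bound, let $\cN\equiv\sum_x(1-p_x)$ count the excited cells. If $\Delta>0$ is the spectral gap of the cell, then
\[
H_0\ge\Delta\cN,\qquad T'\ge-C\cN .
\]
Write $R=\sum_jR_j$ as a sum of self-adjoint terms of bounded norm, each supported on at most three cells, with each cell in a bounded number of supports. Let $\pi_j$ be the product of the $p_x$ over the support of $R_j$, and put $R^0\equiv\sum_j\pi_jR_j\pi_j$. For any unit vector $\xi$, the Cauchy--Schwarz inequality gives
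\[
|\langle\xi,(R-R^0)\xi\rangle|\le2\sum_j\|R_j\|\,\|(1-\pi_j)\xi\|\le C\sqrt{nk},\qquad k\equiv\langle\xi,\cN\xi\rangle .
\]

The operator $R^0$ commutes with all the $p_x$. On the subspace where exactly the cells in a set $S$ are excited, it acts on the remaining doublets by the terms whose support avoids $S$. Restoring the omitted terms changes this spin operator by at most $C|S|$ in norm and gives $\Pi R\Pi$. Hence $R^0\ge w(\Lambda)-C\cN$.

The expectation of \eqref{eSW} in $\xi$ is therefore at least
\[
\ep^2w(\Lambda)+(\Delta-C\ep)k-C\ep^2\sqrt{nk}-C\ep^3n .
\]
For small $\ep$ the two middle terms sum to at least $-C\ep^4n$, which completes the proof.
\end{proof}

We will determine the sign of $J$ from single-cell correlations. Let $H$ be the cell Hamiltonian minus $e_0$, and let $\chi$ be its normalized ground state of spin up. For a port $a$ and $\theta>0$, define
\begin{align*}
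I^+_a(\theta)&\equiv\langle\chi,a_\dn e^{-\theta H}a_\dn^*\chi\rangle-\langle\chi,a_\up e^{-\theta H}a_\up^*\chi\rangle,\\
I^-_a(\theta)&\equiv\langle\chi,a_\up^*e^{-\theta H}a_\up\chi\rangle-\langle\chi,a_\dn^*e^{-\theta H}a_\dn\chi\rangle .
\end{align*}

\begin{lem}\label{lsign}
The exchange constant is
\[
J=2\int_0^\infty(I^+_aI^-_b+I^-_aI^+_b)\,d\theta .
\]
\end{lem}

\begin{proof}
By \eqref{eJ}, $J/2$ is the expectation of $W_e$ in the product state $(\up,\up)$ minus its expectation in $(\up,\dn)$. Write $(H_x+H_y)^{-1}=\int_0^\infty e^{-\theta H_x}e^{-\theta H_y}d\theta$ on the range of $1-p_e$. The four terms of $T_e$ send either product state into distinct sectors of the particle numbers and spin components of the two cells. Thus cross terms vanish, and each diagonal term is a product of two single-cell expectations. By spin-flip symmetry, the terms moving a particle from $y$ to $x$ contribute $I^+_aI^-_b$ to the difference. The other two contribute $I^-_aI^+_b$.
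\end{proof}

\section{Application to the repulsive model}\label{srep}

\subsection{Two approximations of a hyperbolic lattice}

We follow the standard device of comparing a graph far from bipartite with its bipartite double cover. Fix an even $g\ge18$. Let $F$ be the free group on $x_1,\dots,x_g$, put $\omega(x)\equiv\prod_{i=1}^{g/2}[x_{2i-1},x_{2i}]$, and let
\[
\Gamma\equiv\langle x_1,\dots,x_g,y_1,\dots,y_g\mid\omega(x)=\omega(y)\rangle .
\]
After renaming generators, this is the usual presentation of the surface group of genus $g$. Its Cayley graph is $\LL_{4g,4g}$, with edges oriented by the generators. We use three known results.
\begin{enumerate}
\item[(i)] Define $\phi_m:\Gamma\to F$ by $x_i\mapsto x_i$ and $y_i\mapsto\omega(x)^mx_i\,\omega(x)^{-m}$. Every nontrivial element of $\Gamma$ has nontrivial image for all large $m$ (Baumslag \cite{Baumslag}).
\item[(ii)] Let $\pi_1,\dots,\pi_g$ be independent uniform permutations of $[n]$. The number of fixed points of any fixed nontrivial word in the $\pi_i$ is tight as $n\to\infty$ (Nica \cite{Nica}).
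\item[(iii)] For every $\delta>0$, with probability tending to one, the matrix $\sum_i(\pi_i+\pi_i^{-1})$ has norm at most $2\sqrt{2g-1}+\delta$ on the orthogonal complement of the constants (Friedman \cite{Friedman}).
\end{enumerate}

\begin{ppn}\label{ptwo}
There are periodic clusters $\Lambda_j,\Lambda_j'$, both converging locally to $\LL_{4g,4g}$ as oriented graphs, with the following property. If $\mathcal C$ is a cell with $J>0$ and $\ep>0$ is sufficiently small, then for all sufficiently large $\beta\le\infty$,
\[
\liminf_{j\to\infty}\big[f_{\Lambda_j[\mathcal C,\ep]}(\beta)-f_{\Lambda_j'[\mathcal C,\ep]}(\beta)\big]>0 .
\]
The two sequences of networks have the same local limit.
\end{ppn}

\begin{proof}
Since $9(2g-1)<g^2$, we can choose $\ell$ with $4\sqrt{2g-1}<\ell<4g/3$. Let $\Gamma$ act on $[n]$ through $\phi_m$ and random permutations $\pi_1,\dots,\pi_g$. The adjacency matrix $A$ of the Schreier multigraph is the sum of the matrix in (iii) and a conjugate of that matrix by a permutation. With probability tending to one, the multigraph is therefore connected and $A\ge-\ell I$.

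For each $j$, use (i) to choose $m$ such that no nontrivial element of length at most $j$ lies in the kernel of $\phi_m$. By (ii) and (iii), choose $n$ and permutations with the two properties above, such that at most $n/j$ points are fixed by any of these elements. The resulting Schreier graphs converge locally to the Cayley graph. Discard their $o(n)$ loops and repeated edges to obtain $\Lambda_j$.

The defining relation has even length, so $\Gamma$ also acts on $[n]\times\{\pm1\}$, with every generator reversing the second coordinate. This action gives bipartite clusters $\Lambda_j'$ with the same oriented local limit. Replacing vertices by cells preserves equality of the local limits.

Since $A+\ell I$ is positive semidefinite,
\[
\sum_{x,y}A_{xy}\,\bS_x\cdot\bS_y\ge-\ell\sum_x\bS_x\cdot\bS_x=-\tfrac34\ell n
\]
for spins $\frac12$. Thus the smallest eigenvalue of $\sum_{(xy)}\bS_x\cdot\bS_y$ on $\Lambda_j$, divided by the number of vertices, is at least $-3\ell/8-o(1)$. On $\Lambda_j'$, the product state with opposite spins on the two sides has energy $-g/2+o(1)$ per vertex. Both graphs have $2g+o(1)$ edges per vertex, so the contributions of $\kappa$ cancel.

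By Proposition~\ref{pSW}, the ground-state energies per cell differ by at least
\[
\ep^2J\,\frac{4g-3\ell}8-2C\ep^3-o(1).
\]
For fixed small $\ep$ this has a positive limit. Divide by the number of sites in a cell and use \eqref{ezeroT} to pass to large finite $\beta$.
\end{proof}

\subsection{Half filling}

\begin{proof}[Proof of Theorem~\ref{thyp}\textup{(b)}]
A single site with $U>0$ and $\mu=0$ is a cell, with ports $a_\sigma=b_\sigma=c_\sigma$. Here $I^\pm_a(\theta)=e^{-\theta U/2}$, so Lemma~\ref{lsign} gives $J=4/U>0$. The network $\Lambda[\mathcal C,\ep]$ is $\Lambda$ with constant hopping $\ep$. Apply Proposition~\ref{ptwo} with $U=1$, and multiply the Hamiltonian by $1/\ep$.
\end{proof}

The same cell, without rescaling, shows that $(U,0)$ is not local on the class of all graphs for any $U>0$.

\subsection{Bipartite graphs with nonzero chemical potential}

To obtain a bipartite network from an arbitrary $\Lambda$, we need a cell whose ports lie on opposite sides.

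\begin{lem}\label{lcell}
For every $U>0$ and $\mu<0$ there is a bipartite cell with these parameters which has $J>0$ and whose two ports are supported on opposite sides.
\end{lem}

\begin{proof}
Choose an integer $N\ge2$ with $u\equiv U/N\le|\mu|$, and put $s\equiv|\mu|-u/4\ge3u/4$.

\emph{Step 1: a dimer with interaction $u$.} Take two sites with annihilation operators $a_\sigma,b_\sigma$, hopping amplitude $-s$, and parameters $(u,\mu)$. The lowest energies at particle numbers $0,1,2,3,4$ are
\[
\frac u2-2|\mu|,\qquad -s-|\mu|,\qquad-\sqrt{\frac{u^2}4+4s^2},\qquad-s+|\mu|,\qquad\frac u2+2|\mu| .
\]
The second equals $-(2s+u/4)$. It is below the first by $u/4$, and below the third because $s>3u/16$. It is also below the last two. The dimer is therefore a cell, with one particle in the bonding orbital.

Write $c_{\pm\sigma}\equiv(a_\sigma\pm b_\sigma)/\sqrt2$, so that $\chi=c^*_{+\up}|0\rangle$. Since $a_\dn\chi=0$ and $a_\up\chi\ne0$, we have $I^-_a>0$.

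The vector $a_\up^*\chi$ has squared norm $\frac12$ and is a triplet of energy $-u/2$. The vector $a^*_\dn\chi$ is the sum of $c^*_{+\dn}\chi/\sqrt2$ and $c^*_{-\dn}\chi/\sqrt2$. These have opposite parity under exchange of the two sites, so $e^{-\theta H}$ has no matrix element between them. The unit vector $c^*_{+\dn}\chi$ has mean energy $-2s$. Dropping the contribution of the other summand and using Jensen's inequality, we obtain
\[
I^+_a(\theta)\ge\tfrac12e^{\theta e_0}\big(e^{2s\theta}-e^{u\theta/2}\big)>0 .
\]
By symmetry the same holds for $b$. Lemma~\ref{lsign} shows that the dimer has $J>0$.

\emph{Step 2: restoring the interaction $U$.} Take the complete bipartite graph with sides $\{1,\dots,N\}$ and $\{1',\dots,N'\}$, parameters $(U,\mu)$, and amplitudes
\[
t_{ij'}\equiv-L\Big(\delta_{ij}-\frac1N\Big)-\frac sN .
\]
Use the ports $a_\sigma\equiv N^{-1/2}\sum_ic_{i\sigma}$ and $b_\sigma\equiv N^{-1/2}\sum_jc_{j'\sigma}$.

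The Hamiltonian has the form $LK+H'$, with $H'$ independent of $L$. The quadratic operator $K$ acts only on the modes orthogonal to the ports, where its one-particle energies are $\pm1$. Its ground space $\mathcal F$ consists of the Fock space of the ports together with the filled negative modes. These filled modes form a spin singlet and have density $(1-1/N)/2$ at every site for each spin. Hence the compression of $n_{i\sigma}-\frac12$ to $\mathcal F$ is
\[
\frac1N\Big(a^*_\sigma a_\sigma-\frac12\Big),
\]
and similarly on the other side. The projection onto $\mathcal F$ is a product of projections for the two spins, so the compression of each interaction term is the product of these expressions. Summing over sites, we find that the compression of $H'$ is exactly the dimer Hamiltonian of Step~1.

Subtract $L\min\operatorname{spec}K$ and let $L\to\infty$. By finite-dimensional degenerate perturbation theory, the lowest sixteen eigenvalues converge to those of the dimer and the others tend to infinity. The spectral projections for the corresponding groups of eigenvalues converge as well. Particle number and spin commute with the Hamiltonian, so for large $L$ the ground space is a spin-$\frac12$ doublet of definite particle number. The operator $(H_x+H_y)^{-1}(1-p_e)$ converges to the corresponding operator for two dimers, extended by zero. The ports preserve $\mathcal F$, so the exchange constant converges to that of the dimer. It is therefore positive for large $L$.
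\end{proof}

\begin{proof}[Proof of Theorem~\ref{tclass}]
The positive statements were proved in Section~\ref{ssbip}, and the case $U>0$, $\mu=0$ of (a) was treated above. Let $U>0$ and $\mu<0$, and take the cell of Lemma~\ref{lcell}. Every edge of $\Lambda[\mathcal C,\ep]$, within a cell or between cells, joins an unprimed site to a primed site. This network is thus bipartite for every $\Lambda$.

Interleave the two sequences of Proposition~\ref{ptwo}. The result is a locally convergent sequence of bipartite networks, with bounded degrees and finitely many hopping values, whose free energy per site does not converge for any sufficiently large $\beta$. The case $\mu>0$ follows from the symmetry $\mu\mapsto-\mu$ of Section~\ref{ssbip}. This proves the remaining cases of both (a) and (b).
\end{proof}

\end{document}
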